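# Noncommutative deformation and the exact accuracy of Ilyushin's isotropy postulate

Claude

*Autonomous unpublished manuscript*

**1.** Let an initially isotropic medium be deformed beyond its elastic limit. The history of the strain deviator at a point is a trajectory $e(t)$ in the space $E_5$ of real symmetric traceless $3\times3$ matrices, with $|e|^2=\operatorname{tr}e^2$. The isotropy postulate of A.A. Ilyushin [1] asserts that the constitutive relations are invariant under the whole orthogonal group $O(5)$ of this space. This is much more than isotropy of the material. Rotations of the body, together with a change of sign, give only the three-dimensional group
$$\Gamma=\{e\mapsto\pm OeO^{T}:\ O\in SO(3)\}.$$
In plasticity theory the postulate remains a hypothesis; see the reviews [2,3]. Experiments show deviations from it, connected with the third invariant [4], and modified strain spaces have been introduced to absorb them [5].

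Trinh [6] described plastic deformation by a fluctuating connection, with weight $\exp(-kS)$, in the matrix geometry of Dubois-Violette, Kerner and Madore [7]. The main assertion of [6] is that the postulate then becomes a theorem, because Hamiltonian flows preserve the symplectic structure. However, the Hamiltonian flows of a matrix algebra are unitary conjugations. Those which preserve $E_5$ act on it by elements of $\Gamma$ (see Lemma 2 below), so that argument does not reach the rest of $O(5)$.

We shall determine what happens for every trajectory and every element of $O(5)$. The postulate is exact only when the transformation acts on the trajectory as an element of $\Gamma$. In all other cases it fails for every $k>0$, but it is restored in the limit of strong fluctuation $k\to0$. Its error is then asymptotic to a positive multiple of one of the three quantities
$$k^{1/2},\qquad k,\qquad k^{3/2},$$
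and an algebraic test decides which one. We also find the leading correction to the stress–strain law.

The closest earlier results belong to the theory of matrix models. Austing and Wheater proved that Yang–Mills matrix integrals converge [8], and that they depend continuously on the coefficient of an added cubic term [9]. The passage to the pure Yang–Mills integral was studied numerically in [10], for a cubic term built from the structure constants of $su(3)$, and in [11], for a mass term. Applied to our problem, the estimates of [8,9] give an error $O(k^{1/4})$ and no lower bound. The exact orders and their classification are the new results here. Our lower bounds start from the expansion around well separated eigenvalues used in [12], for which we supply the necessary estimates.

**2.** We first fix the model. Let $\mathfrak g=su(n)$, $n\ge3$, with scalar product $\langle x,y\rangle=-\operatorname{tr}xy$ and orthonormal basis $\xi_1,\dots,\xi_d$, where $d=n^2-1$. Put $f_{abc}=\langle[\xi_a,\xi_b],\xi_c\rangle$. A connection is a linear map $B:\mathfrak g\to su(N)$, $N\ge2$, with components $B_a=B(\xi_a)$. Its action and its distribution are
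$$S(B)=\sum_{a<b}\Big|[B_a,B_b]-\sum_cf_{abc}B_c\Big|^2,\qquad Z^{-1}e^{-kS(B)}\,dB .$$
For $N=n$ this is the model of [6], up to normalization. We omit the scalar parts of the $B_a$. They form an independent isotropic Gaussian vector and do not affect the error defined below.

The work [6] does not specify how $E_5$ lies in the matrix algebra, or how the free energy is obtained from $Z$. We make the following choices. A deviator $e$ is identified with the matrix $ie$ in the upper left corner of $su(n)$. Traces of products of deviators will always refer to the real matrices. If a trajectory spans the subspace $V\subset E_5$, the field along it is $B(e(t))$. Its free energy $H_V$ is obtained by integrating out the other components:
$$e^{-H_V(X)}=\int_{B|_V=X}e^{-kS(B)}\,dB .$$
For $R\in O(5)$ the postulate says that $H_{RV}(XR^{-1})=H_V(X)$. We measure its error by
$$\Delta_k(V,R)=\frac1{2Z}\int\big|e^{-H_{RV}(XR^{-1})}-e^{-H_V(X)}\big|\,dX .$$
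This is the total variation distance between the laws of the processes $B(e(t))$ and $B(Re(t))$. Equivalently, it is the largest change that $R$ can cause in the mean of a functional of the process with values in $[0,1]$. The functional may depend on the whole history.

Below, $c$ and $C$ denote positive constants which may change from line to line. Since $\sum_{a,b}f_{abc}f_{abc'}=2n\delta_{cc'}$, we have
$$S=Q-T+n|B|^2,\qquad Q=\sum_{a<b}|[B_a,B_b]|^2,\qquad T=\sum_{a,b,c}f_{abc}\langle[B_a,B_b],B_c\rangle .$$
Put $\varepsilon=k^{1/4}$ and $A=\varepsilon B$. Then
$$kS(B)=Q(A)-\varepsilon T(A)+n\varepsilon^2|A|^2. \tag{1}$$
Both $Q$ and $|A|^2$ are invariant under all orthogonal transformations of $\mathfrak g$. We shall use the theorem of [8] that $\int e^{-Q}dA<\infty$ for $d\ge5$ matrices in $su(N)$, for every $N\ge2$. The next lemma is the homogeneous form of an inequality of [9].

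**Lemma 1.** *For all indices, $|\langle[A_a,A_b],A_c\rangle|\le CQ^{3/4}$. In particular $|T|\le CQ^{3/4}$ and $S\ge n|B|^2-C$, so $Z$ is finite.*

*Proof.* We may assume $Q>0$. Denote the three matrices by $X,Y,Y'$ and diagonalize $X=i\operatorname{diag}(x_p)$. Split the $x_p$ into clusters at all gaps larger than $h$. Let $X^0=i\operatorname{diag}(x^0_p)$, where $x^0_p$ is the least element of the cluster of $x_p$. Then $|x_p-x_p^0|\le Nh$, and
$$|x^0_p-x^0_q|\le(2N+1)|x_p-x_q|^2/h .$$
Hence
$$|\langle X,[Y,Y']\rangle|\le|\langle X-X^0,[Y,Y']\rangle|+|\langle[X^0,Y],Y'\rangle|\le C\big(hQ^{1/2}+Q/h\big).$$
Take $h=Q^{1/4}$. ∎

The answer will be expressed through three functions of deviators:
$$I_1(u,w)=|[u,w]|^2,\qquad I_2(u,w)=|[u,[u,w]]|^2,\qquad I_3(u)=(\operatorname{tr}u^3)^2 .$$
We say that $R$ *preserves* a function *on* $V$ if its value on arguments from $V$ is unchanged when $R$ is applied to all of them. An *invariant form* is a multilinear form on $\mathfrak g$ invariant under all automorphisms of $\mathfrak g$.

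**Lemma 2.** *Let $V\subset E_5$ and $R\in O(5)$.*

*(a) Invariant forms with an odd number of arguments vanish on $E_5$, and those with two arguments are preserved by $R$. If $R$ preserves $I_1$ on $V$, it preserves on $V$ the form $\operatorname{tr}(x_1x_2x_3x_4)$ and all invariant forms with four arguments.*

*(b) If $R$ preserves $I_1$ and $I_3$ on $V$, it coincides on $V$ with an element of $\Gamma$.*

*(c) If $\dim V\ge3$ and $R$ preserves $I_1$ and $I_2$ on $V$, it also preserves $I_3$ on $V$.*

*Proof.* (a) Complex conjugation is an automorphism of $\mathfrak g$ which equals $-1$ on $E_5$. This proves the first assertion. The restriction of an invariant form to $su(3)$ is a linear combination of products of traces [13], which proves the second.

Four symmetric matrices have only three distinct traces of their product, according to the order of the factors. The sum of these traces is determined by scalar products, by polarization of $\operatorname{tr}x^4=\frac12|x|^4$. Their differences are multiples of the forms $\langle[x_1,x_2],[x_3,x_4]\rangle$ with permuted arguments. Such a form has the symmetries of a curvature tensor, so it is determined by its sectional values $I_1$.

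For the remaining parts, consider on $V$ the symmetric forms
$$\kappa(x,y,z)=\operatorname{tr}xyz,\qquad \kappa'(x,y,z)=\kappa(Rx,Ry,Rz).$$
Preservation of $I_3$ means that $\kappa'=\pm\kappa$.

(b) Changing the sign of $R$ if necessary, assume $\kappa'=\kappa$. Then $x$ and $Rx$ have the same spectrum for $x\in V$, which settles the case $\dim V=1$. If $\dim V\ge2$, the odd function $\operatorname{tr}u^3$ vanishes at some $u\ne0$ in $V$. After scaling $u$ and applying rotations, we may assume $Ru=u=\operatorname{diag}(1,-1,0)$.

For $w\in V$ the numbers $\operatorname{tr}u^lw$, $\operatorname{tr}u^lw^2$ $(l=0,1,2)$ and $\operatorname{tr}w^3$ are unchanged when $w$ is replaced by $Rw$. They determine the diagonals of $w$ and $w^2$, hence the squares of the three off-diagonal entries of $w$, and finally the product of these entries. Thus $Rw=DwD$ for a diagonal matrix $D$ of signs. A real vector space is not a finite union of proper subspaces, so one $D$ serves for all $w$.

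(c) Put $h_\kappa(u,w)=\kappa(u,u,u)\kappa(u,w,w)-\kappa(u,u,w)^2$. We claim that
$$I_2=\tfrac52|u|^2I_1-|u|^2|u\wedge w|^2-6h_\kappa. \tag{2}$$
Take $u=\operatorname{diag}(u_1,u_2,u_3)$. Both sides are quadratic in $w$ and invariant under conjugation of $w$ by diagonal sign matrices. So it suffices to check diagonal $w$, and $w$ with a single pair of off-diagonal entries.

On the diagonal plane, $\operatorname{tr}u^3=6^{-1/2}\operatorname{Re}z^3$ in a suitable isometric complex coordinate $z$. This gives $6h_\kappa=-|u|^2|u\wedge w|^2$, as required. For $w_{12}=w_{21}=1$, put $\mu=(u_1-u_2)^2=2|u|^2-3u_3^2$. Then (2) reads
$$2\mu^2=5|u|^2\mu-2|u|^4+6u_3\operatorname{tr}u^3 ,$$
which follows from $u_3^3=\frac12|u|^2u_3+\frac13\operatorname{tr}u^3$.

By (2), $h_\kappa=h_{\kappa'}$ on $V$. Consider $F=\kappa\otimes\kappa-\kappa'\otimes\kappa'$, and recall the classical decomposition into irreducible $GL(V)$-modules
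$$S^2(S^3V^*)=S^6V^*\oplus S_{(4,2)}V^*.$$
The equivariant map $F\mapsto F(u,u,u;u,w,w)-F(u,u,w;u,u,w)$ is nonzero and kills $S^6V^*$. Its kernel is therefore exactly $S^6V^*$. So our $F$ is symmetric in all six arguments.

We next describe the spaces $V$ of dimension at least three for which the radical $\{x\in V:\kappa(x,V,V)=0\}$ is nonzero. An element $x\neq 0$ of the radical has $\operatorname{tr}x^3=0$, so we may take $x=\operatorname{diag}(1,-1,0)$. For $y\in V$ the equations $\operatorname{tr}x^2y=\operatorname{tr}xy^2=0$ give $y_{33}=0$ and $y_{23}=\pm y_{13}$, with one sign on all of $V$. These conditions define a three-dimensional space, which must be $V$. On it $\operatorname{tr}y^3=\pm6y_{12}y_{13}^2$. Thus the radical is a line, and in suitable orthonormal coordinates $\alpha_1,\alpha_2$ on its complement
$$\kappa(y,y,y)=\tfrac3{2\sqrt2}\,\alpha_1(y)\alpha_2(y)^2,\qquad h_\kappa(u,w)=-\tfrac18\,\alpha_2(u)^2\,(\alpha_1\wedge\alpha_2)(u,w)^2. \tag{3}$$
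The same description applies to $\kappa'$.

Suppose that $\kappa$ and $\kappa'$ are not proportional. Then for some $u$ the linear forms $\kappa(u,u,\cdot)$ and $\kappa'(u,u,\cdot)$ are independent; otherwise Euler's identity would make the ratio of the two cubics locally constant. As $\dim V\ge3$, these forms have a common zero $x\ne0$. By symmetry of $F$,
$$\kappa(u,u,w)\kappa(x,y,z)-\kappa'(u,u,w)\kappa'(x,y,z)=F(u,u,x;w,y,z)=0$$
for all $w,y,z\in V$. Hence $x$ lies in both radicals. Now (3) and $h_\kappa=h_{\kappa'}$ give $\alpha_2'=\pm\alpha_2$, and orthonormality gives $\alpha_1'=\pm\alpha_1$. So $\kappa'=\pm\kappa$, a contradiction.

Suppose finally that the forms are proportional but $\kappa'\ne\pm\kappa$. Interchanging them if necessary, we have $\kappa\neq0$, and $F$ is a nonzero multiple of $\kappa\otimes\kappa$. Choose $u$ with $\kappa(u,u,u)\ne0$. Symmetry of $F$ now puts the whole hyperplane $\kappa(u,u,\cdot)=0$ in the radical. This hyperplane has dimension at least two, which is impossible. ∎

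**3.** We can now state in what sense the postulate is a theorem.

**Theorem.** *Let $n\ge3$, $n\ne30$, and $N\ge2$. Let $V\subset E_5$ be the span of a trajectory, and let $R\in O(5)$. If $R$ coincides on $V$ with an element of $\Gamma$, then $\Delta_k(V,R)=0$ for all $k$. Otherwise there is a least $j\in\{1,2,3\}$ such that $R$ does not preserve $I_j$ on $V$, and:*

*(i) the limit $\displaystyle C_*=\lim_{k\to0}k^{-j/2}\Delta_k(V,R)$ exists, and $0<C_*<\infty$;*

*(ii) $\Delta_k(V,R)>0$ for every $k>0$;*

*(iii) if $N=n$, then $\Delta_k(V,R)\to1$ as $k\to\infty$.*

All three orders occur.

- If the trajectory spans $E_5$, then $j=1$ for every $R\notin\Gamma$. Indeed, $I_1$ determines the operators $(\operatorname{ad}u)^2$ on $E_5$, hence also $I_2$, and Lemma 2(b,c) applies.
- If $V$ consists of the deviators with zero diagonal, then $I_1=\frac12|u\wedge w|^2$ on $V$. By Lemma 2(c), $j=2$ for each $R$ which maps $V$ to itself and does not preserve $|e_{12}e_{13}e_{23}|$.
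- If both $e(t)$ and $Re(t)$ have fixed principal axes, then $I_1=I_2=0$ on both spans, and only $j=3$ is possible. This includes every simple (proportional) loading.

*Proof.* Elements of $\Gamma$ extend to automorphisms of $\mathfrak g$, and these preserve $S$ and $dB$. This proves the first assertion. The existence of $j$ follows from Lemma 2(b).

Extend $R$ by the identity on $E_5^\perp$ and substitute $A\circ R$ for $A$. In (1) this only replaces $f$ by the structure constants of the bracket $[x,y]'=R^{-1}[Rx,Ry]$. We therefore compare two brackets on the same Euclidean space $\mathfrak g$, with the same subspace $V$. The symbol $\delta$ will mean the value of an expression for the new bracket minus its value for the old one. The complement $V^\perp$ is taken in $\mathfrak g$.

*Step 1. Cancellation of the lower orders.* For $\mu\ge0$ put
$$p_m(X;\mu)=\int_{A|_V=X}T^me^{-Q-\mu|A|^2}dA .$$
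By Lemma 1 and [8], this is an integrable function of $X$. We claim that
$$\delta p_m=0\qquad\text{for } m<2j. \tag{4}$$

Regard $f$ for a moment as an arbitrary three-form. Then $p_m(X;\mu)$ is a homogeneous polynomial of degree $m$ in $f$, invariant under $O(V^\perp)$. By the first fundamental theorem for the orthogonal group [14], it is a linear combination of complete contractions of $m$ copies of $f$. In such a contraction each argument is either a vector of $V$, or is paired with another argument and summed over an orthonormal basis of $V^\perp$.

Write each sum over $V^\perp$ as a sum over $\mathfrak g$ minus a sum over $V$. We obtain a linear combination of trivalent graphs with $m$ vertices, as in [15]. A vertex stands for $f$, an inner edge stands for a sum over $\mathfrak g$, and the legs carry vectors of $V$. For the old bracket, each connected component is an invariant form of its legs. For the new bracket it is the same form, with $R$ applied to the legs.

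A connected component with $s$ vertices and $l$ legs has $l\equiv s\pmod2$ and $l\le s+2$, with equality only for trees. By Lemma 2(a) we may assume that $s$ is even. Then $s\le2j-2$ and $l\le2j$. Lemma 2(a) now covers every case except trees with six legs when $j=3$.

In that case $\dim V\le2$, by Lemma 2(c). There are two such trees:
$$\big\langle[[x_1,x_2],[x_3,x_4]],[x_5,x_6]\big\rangle,\qquad\big\langle[x_3,[x_1,x_2]],[x_4,[x_5,x_6]]\big\rangle .$$
Both vanish on a line. On a plane with orthonormal basis $u,w$, every $[x_a,x_b]$ is a multiple of $[u,w]$, so the first tree vanishes. The second is determined by the quadratic form $x\mapsto|[x,[u,w]]|^2$. For a unit vector $x\in V$ this equals $I_2(x,x')$, where $x'\in V$ is a unit vector orthogonal to $x$. Since $I_2$ is preserved, (4) follows.

Now expand $e^{\varepsilon T}$ up to order $2j$, keeping $\mu=n\varepsilon^2$ in the weight. For $\varepsilon\le1$, Lemma 1 bounds the weighted remainder by $C\varepsilon^{2j+1}e^{-Q/2}$, which is integrable. By (4) and dominated convergence, the limit in (i) exists and equals
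$$C_*=\frac{\|\delta p_{2j}(\cdot\,;0)\|_{L^1}}{2\,(2j)!\int e^{-Q}dA}<\infty. \tag{5}$$

*Step 2. Well separated eigenvalues.* It remains to prove $C_*>0$, (ii) and (iii). Passing to a subspace of $V$ cannot increase $\Delta_k$. For the first two assertions we may therefore assume that $V$ is a plane if $j=1,2$, and a line if $j=3$. Let $u,w$ be any orthonormal basis of the plane, or let $u$ be a unit vector of the line. In the latter case all terms containing $w$ are omitted.

We must exclude two possibilities. If $C_*=0$, then for almost all $X$
$$\delta\int_{A|_V=X}T^{2j}e^{-Q}dA=0. \tag{6a}$$
If $\Delta_k=0$ for some $k$, then by (4), for almost all $X$,
$$\delta\int_{A|_V=X}\Big(e^{\varepsilon T}-\sum_{m<2j}\frac{(\varepsilon T)^m}{m!}\Big)e^{-Q-n\varepsilon^2|A|^2}dA=0. \tag{6b}$$

These integrals are invariant under unitary conjugation of $X$. By the Weyl integration formula, the identities hold for almost all $X$ with $X(u)$ diagonal. For $t\ge1$ we write the corresponding fields as
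$$A(\xi)_{pp}=it\langle v_p,\xi\rangle,\qquad A(\xi)_{pq}=it^{-1}\langle z_{pq},\xi\rangle\quad(p<q).$$
Here $v_p=x_pu+s_pw+y_p$, with $y_p\in V^\perp$ and $\sum v_p=0$, while $z_{pq}\in u^\perp\otimes\mathbb C$. The product $\langle\,,\rangle$ is extended bilinearly, and $(\,,)$ denotes the Hermitian product. We take the $x_p$ distinct and write $v_{pq}=v_p-v_q$, and similarly for $x$ and $y$.

Let $\zeta_{pq}$ be the projection of $z_{pq}$ on $v_{pq}^\perp\otimes\mathbb C$. The terms of $Q$ and $tT$ which are quadratic in $z$ are
$$Q_\infty=2\sum_{p<q}|v_{pq}\wedge z_{pq}|^2=2\sum_{p<q}|v_{pq}|^2|\zeta_{pq}|^2,\qquad T_\infty=6\sum_{p<q}\big(i[v_{pq},\zeta_{pq}],\zeta_{pq}\big).$$
The remaining terms contain a commutator of two off-diagonal parts, and
$$|Q^{1/2}-Q_\infty^{1/2}|\le Ct^{-2}|z|^2,\qquad|tT-T_\infty|\le Ct^{-2}|z|^3. \tag{7}$$
Put $\psi=|\langle z_{12},w\rangle|^2$ for a plane, and $\psi=1$ for a line.

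We need a bound which is uniform for $t\ge1$ and for $(x,s)$ in a compact set on which the $x_p$ are distinct. The commutators with $A(u)$ alone give $Q\ge2\sum x_{pq}^2|z_{pq}|^2\ge c|z|^2$. By (7), $Q_\infty^{1/2}\le C(1+Q)$. Moreover,
$$|y_{pq}\wedge z_{pq}|\le|v_{pq}\wedge z_{pq}|+C|z|,\qquad |T_\infty|\le CQ_\infty .$$
Together with Lemma 1 these inequalities give, for any fixed $\varepsilon\geq 0$,
$$\psi\,|tT|^{2j}e^{\varepsilon|T|-Q}\le Ce^{-Q/2}\le C\exp\Big(-c|z|^2-c\sum_{p<q}|y_{pq}\wedge z_{pq}|\Big). \tag{8}$$
The vector $z_{pq}$ has $d-2$ complex components orthogonal to $y_{pq}$. So the integral of the right side over $z$ is at most $C\prod_{p<q}(1+|y_{pq}|)^{-2(d-2)}$. This is integrable in $y$: the factors with $p=1$ suffice, since $2(d-2)>\dim V^\perp$.

Multiply (6a) and (6b) by $\psi$, and integrate over the off-diagonal entries of $X(w)$. By (8) the resulting integrals are continuous in $(x,s)$. The identities therefore hold at $s=0$ for every $x$ with distinct entries.

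Now multiply by $t^{2j}$ and let $t\to\infty$. In (6b) we first substitute $y=y'/t$. Then $|A|^2=t^2|x|^2+|y'|^2+2t^{-2}|z|^2$. We cancel the Jacobian and the common factor $e^{-n\varepsilon^2t^2|x|^2}$, after which the integrand is dominated by $Ce^{-c|z|^2-n\varepsilon^2|y'|^2}$. With
$$M(x,y)=\int\psi\,T_\infty^{2j}e^{-Q_\infty}dz ,$$
dominated convergence turns (6a) and (6b), respectively, into
$$\int\delta M(x,y)\,dy=0, \tag{9a}$$
$$\delta M(x,0)=0. \tag{9b}$$

*Step 3. The Gaussian integral.* Projection from $u^\perp\otimes\mathbb C$ to $v_{pq}^\perp\otimes\mathbb C$ gives $dz_{pq}=|v_{pq}|^2x_{pq}^{-2}d\zeta_{pq}$. Since $s=0$, we have $w\perp v_{12}$, and so $\langle z_{12},w\rangle=\langle\zeta_{12},w\rangle$. Put $K_{pq}=i\operatorname{ad}v_{pq}/|v_{pq}|^2$. Then
$$Q_\infty-\tfrac{\tau}{3}T_\infty=2\sum_{p<q}|v_{pq}|^2\big((1-\tau K_{pq})\zeta_{pq},\zeta_{pq}\big).$$
Up to a positive factor independent of $y$ and of the bracket, $M$ is therefore the coefficient of $\tau^{2j}$ in
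$$\Psi(\tau)\prod_{p<q}\frac{|v_{pq}|^{-2(d-2)}}{\det(1-\tau K_{pq})}.$$
Here $\Psi=|v_{12}|^{-2}\big((1-\tau K_{12})^{-1}w,w\big)$ for a plane, and $\Psi=1$ for a line.

Because $\operatorname{ad}v$ is real and antisymmetric, odd powers of $K_{pq}$ contribute neither to the traces nor to $\Psi$. Also $\operatorname{tr}K_{pq}^2=2n/|v_{pq}|^2$. Put
$$P_1(v)=|[v,w]|^2,\qquad P_2(v)=|[v,[v,w]]|^2,\qquad P_3(v)=\operatorname{tr}(i\operatorname{ad}v)^6 .$$
The required coefficient is the weight $\prod|v_{pq}|^{-2(d-2)}$ multiplied by the sum of the main term
$$\frac{P_j(v_{12})}{|v_{12}|^{4j+2}}\quad(j=1,2),\qquad\frac16\sum_{p<q}\frac{P_3(v_{pq})}{|v_{pq}|^{12}}\quad(j=3) \tag{10}$$
and some secondary terms. Each secondary term is a function of the lengths $|v_{pq}|$, multiplied by at most one factor $P_1(v_{12})$ or $\operatorname{tr}(\operatorname{ad}v_{pq})^4$. Such a factor occurs only if $j\ge2$, and then $I_1$ is preserved.

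The secondary terms drop out of (9b) by Lemma 2(a). They also drop out of (9a). Indeed, the lengths $|v_{pq}|$ are invariant under simultaneous rotation of all $y_p$ in $V^\perp$. So a factor $P(x_{pq}u+y_{pq})$ may be replaced by its mean over a sphere in $V^\perp$. This mean is a linear combination of the values
$$(\nabla_{\mathfrak g}^2-\nabla_V^2)^lP\,(x_{pq}u),$$
where $\nabla^2_{\mathfrak g}$ and $\nabla_V^2$ are the Laplacians along $\mathfrak g$ and $V$. These values involve only invariant forms with at most four arguments, all taken from $V$. Lemma 2(a) applies again.

For $v=\lambda u+\lambda'w\in V$ we have
$$\delta P_1=\lambda^2\,\delta I_1(u,w),\qquad\delta P_2=\lambda^2D(v),\qquad\delta P_3=\lambda^6\Big(\frac{2n}3-20\Big)\delta I_3(u). \tag{11}$$
Here $D(v)=\delta|[v,[u,w]]|^2$ is a quadratic form, with $D(u)=\delta I_2(u,w)$ and $D(w)=\delta I_2(w,u)$. For the last formula, let $u_1,\dots,u_n$ be the eigenvalues of the unit deviator $u$, completed by zeros. Then
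$$P_3(u)=\sum_{p,q}(u_p-u_q)^6=2n\operatorname{tr}u^6+30\operatorname{tr}u^4-20I_3(u),$$
where $\operatorname{tr}u^4=\frac12$ and $\operatorname{tr}u^6=\frac14+\frac13I_3(u)$.

By (10), equation (9b) says that $\delta P_j(u)=0$. The orthonormal basis was arbitrary and $n\ne30$, so (11) shows that $R$ preserves $I_j$ on $V$. This contradiction proves (ii).

*Step 4. Collision of two eigenvalues.* In (9a), let $\lambda=x_1-x_2$ decrease to zero while the other differences tend to nonzero limits. Integrate the factors of the weight with $(p,q)\ne(1,2)$ over $y_{13},\dots,y_{1N}$. The result is a bounded continuous function of $(\lambda,y_{12})$, positive at $(0,0)$. This follows by domination with $C\prod_{q\ge3}(1+|y_{1q}|)^{-2(d-2)}$. For $N=2$ the function equals $1$.

Now substitute $y_{12}=\lambda y$. If $j=3$, the term $(1,2)$ of (10) has the scale $\lambda^{-d-3}$, while the other terms contribute only $O(\lambda^{3-d})$. In all three cases the limit of the rescaled equation is
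$$\int_{V^\perp}\frac{\delta P_j(u+y)}{(1+|y|^2)^{\beta_j/2}}\,dy=0,\qquad(\beta_1,\beta_2,\beta_3)=(2d+2,\ 2d+6,\ 2d+8). \tag{12}$$

After normalization, the weight in (12) is a Student distribution. It is a mixture of centred Gaussian distributions with covariance $\eta\cdot\mathrm{Id}$, where $1/\eta$ has the $\chi^2$ distribution with $\nu=\beta_j-\dim V^\perp$ degrees of freedom. Thus $\nu=d+4,\ d+8,\ d+9$ for $j=1,2,3$, and
$$\mathbb E\,\eta^l=\frac1{(\nu-2)(\nu-4)\cdots(\nu-2l)} .$$

The Gaussian mean of $\delta P_j(u+y)$ is $\exp\big(\frac\eta2(\nabla^2_{\mathfrak g}-\nabla_V^2)\big)\delta P_j$ at the point $u$. Each application of $\nabla^2_{\mathfrak g}$ removes two arguments from an invariant form. Hence all terms containing $\nabla^2_{\mathfrak g}$ vanish, by Lemma 2(a). What remains is $\exp(-\frac\eta2\nabla_V^2)\delta P_j$, which we compute from (11). For $j=1,2,3$, equation (12) becomes, respectively,
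$$0=\mathbb E(1-\eta)\,\delta P_1(u)=\frac{d+1}{d+2}\,\delta P_1(u),$$
$$0=\mathbb E\big[(1-6\eta+3\eta^2)D(u)-\eta(1-\eta)D(w)\big]=\frac{(d+3)\big[(d+1)D(u)-D(w)\big]}{(d+4)(d+6)},$$
$$0=\mathbb E(1-15\eta+45\eta^2-15\eta^3)\,\delta P_3(u)=\frac{(d-2)\,d\,(d+2)}{(d+3)(d+5)(d+7)}\,\delta P_3(u).$$
The second equation also holds with $u$ and $w$ interchanged, so it gives $D(u)=D(w)=0$. In each case $R$ preserves $I_j$ on $V$, a contradiction. Hence $C_*>0$, and (i) is proved.

*Step 5. Weak fluctuation.* Let $N=n$. The zeros of $S$ are the homomorphisms $\mathfrak g\to\mathfrak g$. Since $\mathfrak g$ is simple, they consist of $0$ and the compact $d$-dimensional manifold $\operatorname{Aut}\mathfrak g$.

By Lemma 1, the complement of any neighbourhood of these zeros contributes to $Z$ an amount exponentially small in $k$. In a small neighbourhood of $0$ we have $S\ge|B|^2$, so its contribution is $O(k^{-d^2/2})$. In the tube of radius $k^{-1/2}$ around $\operatorname{Aut}\mathfrak g$ the function $kS$ is bounded, so this tube contributes at least $ck^{-(d^2-d)/2}$. Therefore the distribution concentrates on $\operatorname{Aut}\mathfrak g$ as $k\to\infty$.

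The two laws being compared then concentrate on the compact sets $\{\alpha|_V\}$ and $\{\alpha R|_V\}$, where $\alpha$ runs over $\operatorname{Aut}\mathfrak g$. If these sets met, $R|_V$ would be the restriction of an automorphism. An automorphism of $su(n)$ is a unitary conjugation, possibly composed with complex conjugation, so $R$ would preserve $I_1,I_2,I_3$ on $V$. Hence the sets are disjoint, and (iii) follows. ∎

We now pass to the constitutive relation in potential form. Suppose the strain $e$ interacts with the normalized field $A=k^{1/4}B$ through an energy $U(A(e))$. Here $U:su(N)\to[0,\infty)$ is any measurable function invariant under unitary conjugation. The potential and the stress are
$$W_k(e)=-\log\mathbb E\,e^{-U(A(e))},\qquad\sigma=\frac{\partial W_k}{\partial e}.$$
The Lode angle $\theta$ is defined by $\cos3\theta=\sqrt6\,\operatorname{tr}e^3/|e|^3$.

**Corollary.** *Under the assumptions of the theorem on $n$ and $N$, there are functions $W^0_k$ and $\omega$ of one variable such that, as $k\to0$,*
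$$W_k(e)=W_k^0(|e|)+k^{3/2}\,\omega(|e|)\cos6\theta+o(k^{3/2})$$
*in $C^1$ on compact subsets of $E_5\setminus\{0\}$. In particular, the component of $\sigma$ orthogonal to $e$ is $O(k^{3/2})$. For some $U$ the function $\omega$ is not zero.*

*Proof.* Write $e=\rho Ru_0$, with a fixed unit deviator $u_0$, and take $\rho A\circ R$ as the variable of integration. The dependence on $\rho$ and $R$ then passes from $U$ to the smooth weight (1). A derivative in these variables inserts a factor bounded by $C(1+Q+\varepsilon^2|A|^2)$. The weight absorbs such a factor, so the expansion of Step 1 holds in $C^1$, and its coefficients converge in $C^1$ as $\mu\to0$.

All legs of the graphs now carry the same vector $u=Ru_0$. A graph vanishes if two legs meet at a vertex, so a nonzero graph has no more legs than vertices. Invariant polynomials of even degree on $su(3)$ are polynomials in $|u|^2$ and $(\operatorname{tr}u^3)^2$. Hence the terms of order at most five do not depend on $u$. The term of order six is an affine function of $(\operatorname{tr}u^3)^2=(1+\cos6\theta)/12$. The term of order zero is bounded away from zero, and taking the logarithm gives the expansion.

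Finally, take $V=\mathbb Ru_0$ and $R$ with $I_3(Ru_0)\ne I_3(u_0)$. By (5) and (i), $\delta p_6(\cdot\,;0)$ is not zero. It is invariant under conjugation, and its integral is zero. Let $U=0$ where it is positive and $U=1$ elsewhere. Then $\int e^{-U}\delta p_6>0$, so $\omega(1)\ne0$. ∎

**4.** In the noncommutative model, therefore, Ilyushin's postulate is a law of strong fluctuation. At each finite $k$ the symmetry group of the free energy within $O(5)$ is exactly $\Gamma$. As $k\to0$ the commutator term of the action dominates and the full group appears. The error has order $k^{1/2}$ for trajectories which span $E_5$, but only $k^{3/2}$ for simple loading. For the module considered in [6], the error tends to its largest possible value as the fluctuation becomes weak.

The first correction to the potential depends on the direction of strain only through $J_3^2/J_2^3$, where $J_2$ and $J_3$ are the usual invariants of the deviator. Drucker [16] used the same combination of stress invariants to fit the observed deviations from the von Mises theory. Here it follows from the action, for any choice of the energy $U$.

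These statements concern the spatially homogeneous model with $n$ and $N$ fixed, and we claim no uniformity in the matrix sizes. The restriction $n\ne30$ comes from the coefficient in (11). It is used only for the positivity assertions when $j=3$.

## References

[1] A.A. Ilyushin, *Plasticity. Foundations of the general mathematical theory*, Izd. AN SSSR, Moscow, 1963.

[2] V.G. Zubchaninov, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh., 2018, no. 5, 29–46.

[3] A.A. Markin, M.Yu. Sokolova, D.V. Khristich, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh., 2025, no. 1, 95–104.

[4] Y. Ohashi, Engineering Transactions 26 (1978), 471–500.

[5] M. Życzkowski, T. Kurtyka, Acta Mechanica 52 (1984), 1–13.

[6] Trinh V.K., Noncommutative deformation and essence of a postulate of isotropy Iliusin, arXiv:cond-mat/0304418.

[7] M. Dubois-Violette, R. Kerner, J. Madore, J. Math. Phys. 31 (1990), 316–322.

[8] P. Austing, J.F. Wheater, The convergence of Yang–Mills integrals, JHEP 02 (2001) 028, arXiv:hep-th/0101071.

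[9] P. Austing, J.F. Wheater, Adding a Myers term to the IIB matrix model, arXiv:hep-th/0310170.

[10] T. Azuma, S. Bal, K. Nagao, J. Nishimura, Dynamical aspects of the fuzzy $CP^2$ in the large $N$ reduced model with a cubic term, arXiv:hep-th/0405277.

[11] A. Martina, H. Murali, On the strong coupling limit of Yang–Mills matrix models, arXiv:2607.21593.

[12] T. Hotta, J. Nishimura, A. Tsuchiya, Nucl. Phys. B 545 (1999), 543–575.

[13] C. Procesi, Adv. Math. 19 (1976), 306–381.

[14] H. Weyl, *The classical groups*, Princeton University Press, 1946.

[15] D. Bar-Natan, Topology 34 (1995), 423–472.

[16] D.C. Drucker, J. Appl. Mech. 16 (1949), 349–357.
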